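# Diophantine equations and decomposition numbers of cyclotomic KLR algebras of types $A$ and $C$

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the decomposition numbers of the level one cyclotomic KLR algebras of affine type $C$ encode every Diophantine equation, even in characteristic zero. Given an integer polynomial $f$, we construct a linear family of pairs of partitions, with the quiver and the number of rows fixed, along which the decomposition number jumps exactly at the zeros of $f$. Consequently, it is undecidable whether a decomposition number attains a given value on such a family. In type $A$, the same proof shows that single decomposition numbers of symmetric groups, with boundedly many rows and in blocks of abelian defect, detect arbitrary polynomial congruences. The main tool is the deformation of these algebras by the content systems of Evseev and Mathas.

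## 1. Introduction

The *cyclotomic KLR algebras* of Khovanov–Lauda [KL] and Rouquier [Ro] include the group algebras of the symmetric groups and their Hecke algebras [BK1]. The central problem about them is to find the characters of their simple modules. In affine type $A$ and characteristic zero this problem is solved: the decomposition numbers of the Specht modules are coefficients of a canonical basis [LLT, Ar, BK2].

Building on [APS], Evseev and Mathas [EM] used *content systems* to give the algebras of affine type $C$ a parallel theory of Specht modules. This raises the question of what their decomposition numbers are. For the level one algebras of type $C_\infty$, Bowman, Muth, Speyer and Sutton [BMSS] proved that the canonical basis is again the answer. In general it is not, for reasons of positivity (see [BD]), and Chung, Mathas and Speyer [CMS] found small level one examples in affine type $C$ where the two differ. These results leave open the possibility of some other description, at least for partitions with a bounded number of rows.

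Our first main result shows that any such description has to contain all of Diophantine arithmetic. A **linear family with $N$ rows** is a pair of affine linear maps $\lambda,\mu\colon\mathbb Z^k\to\mathbb Z^N$ such that $\lambda(a)$ and $\mu(a)$ are partitions of the same size for all $a\in\mathbb Z_{>0}^k$. We write $S^\lambda$ and $D^\mu$ for the Specht and simple modules of the cyclotomic KLR algebra of weight $\Lambda_0$.

**Theorem A.** *Let $f\in\mathbb Z[t_1,\dots,t_k]$. There are integers $N$ and $d$ such that, for every sufficiently large $e$, some linear family with $N$ rows has the following property. In type $C^{(1)}_{e-1}$, over any field of characteristic zero,*
$$[S^{\lambda(a)}:D^{\mu(a)}]=\begin{cases}d&\text{if }f(a)=0,\\ d-1&\text{otherwise,}\end{cases}\qquad\text{for all }a\in\mathbb Z_{>0}^k.$$

Every individual decomposition number can be computed by linear algebra. What Theorem A rules out is effective control of infinitely many of them. Multiplication of integers is already visible with fifteen rows.

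**Theorem B.** *Consider type $C^{(1)}_{e-1}$ in characteristic zero, with $e$ fixed and sufficiently large.*

a) *There is a linear family with $15$ rows such that $[S^{\lambda(a,b)}:D^{\mu(a,b)}]$ is $64$ if $b=a^2+2a$ and is $63$ otherwise.*

b) *There is an integer $N$ for which no algorithm decides, given an integer $d$ and a linear family with $N$ rows, whether $[S^{\lambda(a)}:D^{\mu(a)}]=d$ for some $a$.*

The construction works in both types, and the two answers differ by one sign. In type $A$ the sign can be supplied by the characteristic.

**Theorem C.** *Let $f\in\mathbb Z[t_1,\dots,t_k]$. There are integers $N$ and $d$ and a constant $c>0$ such that, for every sufficiently large prime $p$, some linear family with $N$ rows has the following property. If $1\le a_1,\dots,a_k\le cp$, then $\lambda(a)$ and $\mu(a)$ lie in a $p$-block of a symmetric group with abelian defect groups, and in characteristic $p$*
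$$[S^{\lambda(a)}:D^{\mu(a)}]=\begin{cases}d&\text{if }f(a)\equiv0\pmod p,\\ d-1&\text{otherwise.}\end{cases}$$

James [Ja] conjectured that, in abelian defect, decomposition numbers agree with those of the complex Hecke algebra. Williamson [W1] disproved this; see [Sp, BT, Hex] for recent developments. In those constructions the rank grows with the prime. For a fixed number of rows and large $p$, Andersen's conjecture [An] predicts an answer that is uniform in $p$ (see the introduction of [RW]), as does the billiards conjecture for three rows [LW]. Theorem C shows that in large fixed rank the answer depends on the arithmetic of $p$.

All three theorems follow from one exact formula for a graded decomposition number, Theorem 4.1.1. To prove it we find a weight space of $S^\lambda$ on which the generators $y_r$ act like divisor classes on a product of projective spaces. The content system shows that the ratios of these classes are the numbers $1+1/n$, where $n$ measures a difference of row lengths. A product of generators $\psi_r$ then turns these ratios into a $1\times1$ Gram matrix.

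This last step is an algebraic version of Williamson's calculation of intersection forms by Euler classes [W1, W2], and our networks are modelled on the Kashiwara–Saito singularity [KS] and Polo's unpublished extension of it. The proofs use no geometry. Chapter 2 recalls what we need from [EM], Chapter 3 constructs some projective modules, Chapter 4 proves the formula, and Chapter 5 deduces the theorems above.

## 2. KLR algebras and Specht modules

### 2.1. Content systems

This section fixes the algebras and their deformations. Let $\mathbb K$ be a field of characteristic $p\ge0$, let $e\ge4$, and let $I=\{0,\dots,e-1\}$. Set $\hat e=e$ in type $A^{(1)}_{e-1}$ and $\hat e=2e-2$ in type $C^{(1)}_{e-1}$. The **residue** $\mathsf r(a)\in I$ of $a\in\mathbb Z$ is $a\bmod e$ in type $A$, and is the distance from $a$ to $\hat e\mathbb Z$ in type $C$.

Let $x$ be an indeterminate of degree $1$. We use the reduced content systems of [EM, §3.1]. Adjacent vertices have $Q_{i,i+1}(u,v)=u-v$, with these exceptions:

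- in type $A$, $Q_{e-1,0}=u-v+x^2$;
- in type $C$, $Q_{0,1}=u-(v-x^2)^2$ and $Q_{e-2,e-1}=(u+x^2)^2-v$.

In type $A$ the **content** of $a$ is $\mathsf c(a)=\lfloor a/e\rfloor x^2$. In type $C$, with $k=\lfloor a/(e-1)\rfloor$, it is
$$\mathsf c(a)=\begin{cases}(2k+1)^2x^4&\text{if }a=k(e-1),\\(-1)^k(2k+2)x^2&\text{otherwise.}\end{cases}\tag{2.1.1}$$
The node in row $r$ and column $c$ has residue $\mathsf r(c-r)$ and content $\mathsf c(c-r)$.

Let $\mathsf R_n$ be the cyclotomic KLR algebra over $\mathbb K[x]$ of weight $\Lambda_0$ for this content system. It has generators $1_{\mathbf i}$, $y_r$ and $\psi_r$, which are fixed by an anti-involution $*$. The standard cyclotomic KLR algebra is $\mathscr R_n=\mathsf R_n/x\mathsf R_n$.

Apart from the commutation of distant generators, we need only one relation. If $i_r,i_{r+1}\in\{1,\dots,e-2\}$ are adjacent, then
$$\psi_r^21_{\mathbf i}=\pm(y_r-y_{r+1})1_{\mathbf i},\qquad \deg\psi_r1_{\mathbf i}=1,\qquad\deg y_r1_{\mathbf i}=\deg y_{r+1}1_{\mathbf i}=2.\tag{2.1.2}$$

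### 2.2. Specht modules

Let $\mathsf S^\lambda$ be the Specht module $S^\triangleleft_\lambda(\mathbb K[x])$ of [EM]. It is a graded free $\mathbb K[x]$-module with an invariant symmetric form of degree zero. Put $S^\lambda=\mathsf S^\lambda/x\mathsf S^\lambda$, and let $D^\lambda$ be the quotient of $S^\lambda$ by the radical of its form.

Write $d_{\lambda\nu}(q)=[S^\lambda:D^\nu]_q$, which is zero by convention if $D^\nu=0$. By a **block** we mean the set of partitions with a given multiset of residues. Let $E_i$ and $F_i$ be the $i$-restriction and $i$-induction functors, without grading shifts.

For a removable $i$-node $A$ of $\lambda$, set
$$d_A(\lambda)=\mathsf d_i\bigl(\#\{\text{addable $i$-nodes above }A\}-\#\{\text{removable $i$-nodes above }A\}\bigr).$$
Here $\mathsf d_i=2$ for $i\in\{0,e-1\}$ in type $C$, and $\mathsf d_i=1$ otherwise.

**2.2.1. Theorem** (Evseev–Mathas [EM, §§4.1, 4.6, 5.1, 5.2, 6.1, 6.6, 6.7]).

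a) *The nonzero $D^\nu$ are self-dual and absolutely simple. Up to shift, they are all of the graded simple $\mathscr R_n$-modules. If $D^\nu\neq0$ then $d_{\nu\nu}=1$. If $d_{\lambda\nu}\ne0$ then $\lambda\trianglelefteq\nu$ and these partitions lie in the same block.*

b) *Over $\mathbb Z[x]$, the Gram determinant of $\mathsf S^\lambda$ is, up to sign, a product of factors $(\mathsf c(A)-\mathsf c(B))^{\pm1}$. Here $A$ and $B$ are nodes or addable nodes of $\lambda$ that have the same residue and lie on different diagonals.*

c) *The module $E_i\mathsf S^\lambda$ has a filtration with quotients $q^{d_A(\lambda)}\mathsf S^{\lambda-A}$, where $A$ runs over the removable $i$-nodes. The generator $y_n$ preserves the filtration and acts on this quotient as $\mathsf c(A)$.*

d) *The partitions $\nu$ with $D^\nu\neq0$ form the component of the empty partition in the crystal of the Fock space. If $r=\varepsilon_i(\nu)$, then $E_i^{r+1}D^\nu=0$ and $E_i^{(r)}D^\nu\cong D^{\tilde e_i^r\nu}$.*

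The following consequence is a version of Scopes' argument [Sc].

**2.2.2. Lemma.** *Suppose that $\kappa$ and $\nu$ each have exactly $r$ removable $i$-nodes and no addable $i$-nodes. Remove these nodes to obtain $\kappa^-$ and $\nu^-$. Then $d_{\kappa\nu}=d_{\kappa^-\nu^-}$.*

*Proof.* The partitions $\nu$ and $\nu^-$ are the ends of an $i$-string in the crystal, so $D^\nu\ne0$ if and only if $D^{\nu^-}\ne0$. By Theorem 2.2.1(c), $[E_i^{(r)}S^\kappa]=[S^{\kappa^-}]$ and $E_i^{r+1}S^\kappa=0$.

Hence a composition factor $D^\xi$ of $S^\kappa$ has $\varepsilon_i(\xi)\le r$. Its weight gives $\varepsilon_i(\xi)-\varphi_i(\xi)=r$, so $\varepsilon_i(\xi)=r$. Now apply $E_i^{(r)}$ to a composition series of $S^\kappa$ and use Theorem 2.2.1(d). ∎

### 2.3. Projective modules and their forms

This section gives a criterion for splitting off projective summands. For a finitely generated graded projective $\mathscr R_n$-module $P$, set
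$$[P]=\sum_\lambda\dim_q\operatorname{HOM}(P,S^\lambda)\,\lambda\qquad\text{and}\qquad m_\nu(P)=\dim_q\operatorname{HOM}(P,D^\nu).$$
If $Y^\nu$ is the projective cover of $D^\nu$, then
$$[Y^\nu]=\sum_\lambda d_{\lambda\nu}\lambda\qquad\text{and}\qquad[P]=\sum_\nu m_\nu(P)[Y^\nu].$$

Call $P$ **balanced** if every $m_\nu(P)$ is invariant under the bar involution $q\mapsto q^{-1}$. Restriction commutes with duality, so $F_i$ and its divided powers preserve balanced modules. All of the coefficients above lie in $\mathbb N[q,q^{-1}]$, which gives:

**2.3.1. Lemma.** *If $P$ is balanced and $m_\nu(P)\neq0$, then the coefficient of $\nu$ in $[P]$ has a term of degree at most zero.*

Suppose that $P$ is balanced. Lift it to $\mathsf P=\bigoplus_aq^{k_a}\mathsf R_n\epsilon_a$, where the $\epsilon_a$ are idempotents of degree zero, and put $\mathsf P'=\bigoplus_aq^{-k_a}\mathsf R_n\epsilon_a^*$. The form on $D^\nu$ pairs $\epsilon_a^*D^\nu$ perfectly with $\epsilon_aD^\nu$. So $\mathsf P'$ and $\mathsf P$ have the same head, and we may fix an isomorphism $\mathsf P'\cong\mathsf P$.

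For $\mathbf j=(j_1,\dots,j_l)\in I^l$ write $F_{\mathbf j}=F_{j_l}\cdots F_{j_1}$. For a partition $\lambda$ of $n+l$ define
$$M_{\mathbf j}(\lambda)=\operatorname{HOM}(\mathsf P,E_{j_1}\cdots E_{j_l}\mathsf S^\lambda).$$
This is a graded free $\mathbb K[x]$-module, whose graded rank is the coefficient of $\lambda$ in $[F_{\mathbf j}P]$.

The form on $\mathsf S^\lambda$ and the isomorphism $\mathsf P'\cong\mathsf P$ give $M_{\mathbf j}(\lambda)$ a bilinear form of degree zero. After setting $x=0$, the quotient by its radical is $\operatorname{HOM}(F_{\mathbf j}P,D^\lambda)$. The generators $y_r$ and $\psi_r$ with $r>n$ commute with $\mathsf R_n$, so they act as self-adjoint operators on $\bigoplus_{\mathbf j}M_{\mathbf j}(\lambda)$.

**2.3.2. Lemma.** *Let $w\in\mathbb N$, and suppose that $p=0$ or $p>8w+8$. Let $\lambda$ have fewer than $e-1$ rows, with $\lambda_1<\hat e(w+1)$. Then the Gram determinant of $M_{\mathbf j}(\lambda)$ is a nonzero multiple of a power of $x$. If the coefficient of $\lambda$ in $[F_{\mathbf j}P]$ is bar invariant, then it equals $m_\lambda(F_{\mathbf j}P)$.*

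*Proof.* Each difference in Theorem 2.2.1(b) is a power of $x$ times a product of nonzero integers of absolute value at most $8w+8$. So the form on $\mathsf S^\lambda$, and hence the form on $M_{\mathbf j}(\lambda)$, is perfect over $\mathbb K[x^{\pm1}]$.

The degree of the Gram determinant is twice the sum of the degrees of a homogeneous basis. This is zero if the graded rank is bar invariant, and then the form remains perfect at $x=0$. ∎

## 3. Projective modules on the abacus

Fix $N\geq2$ and assume that $e\ge N^2+4N$. From now on we discard from $[P]$ all partitions with more than $N$ rows. This is compatible with the functors $F_i$, and it makes $[Y^\nu]$ zero if $\nu$ has more than $N$ rows.

### 3.1. Beads

The **beads** of $\lambda$ are the integers $\lambda_r-r$, for $1\le r\le N$. The bead $\hat eh+s$, where $0\le s<\hat e$, has **height** $h$ and lies on **runner** $s$.

By Theorem 2.2.1(c), $F_i$ acts on $[P]$ by moving one bead $\beta$ with $\mathsf r(\beta+1)=i$ to the position $\beta+1$, provided this is vacant. The exponent of $q$, which we call the **degree** of the move, is
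$$\mathsf d_i\bigl(\#\{\text{beads }\beta'>\beta:\mathsf r(\beta'+1)=i\}-\#\{\text{beads }\beta'>\beta:\mathsf r(\beta')=i\}\bigr).\tag{3.1.1}$$

Say that $\beta$ **sees** the residues $\mathsf r(\beta)$ and $\mathsf r(\beta+1)$. Suppose that $i=\mathsf r(s)$ is seen only by beads on runners $s-1$ and $s$, and that runner $s-1$ holds $r$ beads. Then (3.1.1) gives three rules.

- **Shift.** If runner $s$ is empty, $F_i^{(r)}$ moves all $r$ beads, with degree $0$.
- **Split.** If runner $s$ is empty, $F_i^{(r-1)}$ moves all but one bead, in all possible ways. The degree is the number of moved beads that are lower than the bead left behind.
- **Merge.** If $r=1$, then $F_i$ moves this bead. The degree is minus the number of higher beads on runner $s$. The result is zero if runner $s$ holds a bead of the same height.

By a **move** in a word $\mathbf j$ we mean the action of one of its letters. The next lemma follows by comparing the sums of the $k$ largest beads, for each $k$.

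**3.1.2. Lemma.** *Suppose that $\kappa\trianglelefteq\nu$, and that all runners occupied by $\kappa$ or $\nu$ lie in an interval of length less than $\hat e/N$. Then the decreasing sequence of heights of $\nu$ dominates that of $\kappa$.*

### 3.2. Height words

This section shows that certain blocks have the same combinatorics in the two types. Choose runners $N<s_1<\dots<s_N<e-N$. A **height word** $h\in\mathbb N^N$ then stands for the partition with beads $\hat eh_r+s_r$.

Every partition with at most $N$ rows in the block of $h$ is again a height word on these runners. Indeed, in type $A$ the block determines the number of beads on each runner. In type $C$, for $0\le s\le e-2$, it determines the number of beads on runner $s$ minus the number on the **mirror runner** $\bar s=\hat e-1-s$. Here these differences add up to $N$, so the mirror runners are empty. Negative heights cannot occur, because every bead is at least $-N$.

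By Lemma 2.2.2, the expansion of $[Y^h]$ in height words does not depend on the chosen runners. Call a linear combination of height words **projective** if it equals $[P]$ for a balanced $P$. This notion is also independent of the runners.

Let $\sigma_rh$ be obtained by transposing $h_r$ and $h_{r+1}$. Define **contacts** $\theta_r$ and the **rotation** $\pi$ by
$$\theta_rh=\begin{cases}\sigma_rh+qh&\text{if }h_r>h_{r+1},\\\sigma_rh+q^{-1}h&\text{if }h_r<h_{r+1},\\0&\text{if }h_r=h_{r+1},\end{cases}\qquad\pi h=(h_N+1,h_1,\dots,h_{N-1}).$$
These are the usual rules of the antispherical module; compare [So, GW].

**3.2.1. Lemma.** *The zero word is projective. If $X$ is projective, then so are $\theta_rX$ and $\pi X$.*

*Proof.* The zero word is the only partition with at most $N$ rows in its block, so it equals $[Y^0]$.

For $\theta_r$, choose the runners with $s_r=i-1$ and $s_{r+1}=i$, leaving runner $i+1$ empty. Then $F_{i+1}F_i$ is a merge followed by a split, and it acts as $\theta_r$.

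For $\pi$, take $s_1>N+1$ and apply the letters $\mathsf r(s_N+1),\mathsf r(s_N+2),\dots,\mathsf r(\hat e+s_1-1)$. In type $A$ these are shifts of the last bead.

In type $C$, the only letters that might move another bead are those of the descending part $e-2,\dots,1,0$. If one of them does, then the last bead cannot use any later letter of this part. No bead can then use the letter $0$, so this term vanishes. Hence only the last bead moves. Each larger bead contributes $+1$ and $-1$ once each to (3.1.1), so the total degree is zero. ∎

Call a linear combination of words, of any fixed length, **constructible** if it is obtained from the zero word by contacts and rotations. All of its words have the same sum, which is the number of rotations used. A **history** is a choice of one term at each step of such a calculation.

### 3.3. Stacking

This section shows how to run two constructions independently. Let $X[a]$ be obtained by adding $a$ to every entry of every word in $X$. Products denote concatenation.

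**3.3.1. Proposition.** *Let $X$ and $X'$ be constructible, of lengths $k$ and $k'$, and let $X'$ have sum $w$. There is a constructible element $X[w+2]\,X'+R$ such that, in every word of $R$, the $k$ largest entries have a smaller sum than the words of $X[w+2]$.*

*Proof.* Start with $\pi^k0=(1^k,0^{k'})$ and mark the first $k$ positions. Marks move with rotations and are transposed by contacts.

To *advance* a marked position, carry it by contacts past the unmarked positions on its right and then apply $\pi$. A *lift* advances each of the $k$ marked positions once, from right to left. Perform the following steps.

1. Do one lift.
2. Carry out the construction of $X'$ on the unmarked positions, following each rotation by a lift.
3. Carry out the construction of $X$ on the marked positions, replacing each rotation by an advance of the last marked position.

After each lift, and after each advance in step 3, the marked positions are the first $k$. A contact between a marked and an unmarked position always has the mark on the left.

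Call a history *leading* if it transposes the entries at all of these mixed contacts. In a leading history the marked entries always exceed the unmarked ones, so mixed contacts have coefficient $1$. The leading histories therefore contribute $X[w+2]X'$.

To treat the other histories, put $l=k+k'$ and, for $0\le i\le l$, define
$$\phi_i(h)=\max_{|S|=k}\Bigl(\sum_{r\in S}h_r+\#\{r\in S:r>i\}\Bigr).$$
Then $\phi_0=\phi_l+k$ and $\phi_{i+1}(\pi h)=\phi_i(h)$ for $i<l$. The contact $\theta_i$ can change only $\phi_i$, and
$$\max(\phi_{i-1}-1,\phi_{i+1})\le\phi_i\le\min(\phi_{i-1},\phi_{i+1}+1).$$

Let $\bar\phi_i$ be the number of rotations of marked positions so far, including the initial $k$, plus the number of marked positions greater than $i$. This is the value of $\phi_i$ on leading histories. Whenever we apply $\theta_i$, the number $\bar\phi_i$ attains the lower bound above beforehand and the upper bound afterwards.

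By induction, $\phi\le\bar\phi$ along every history. Moreover, if $\phi=\bar\phi$ after a step, then $\phi=\bar\phi$ before it. At the first mixed contact where a history fails to transpose, we get $\phi\ne\bar\phi$. So this history ends with $\phi\neq\bar\phi$.

At the end $\bar\phi_i=\bar\phi_l+\max(k-i,0)$, whereas every word satisfies $\phi_i\ge\phi_l+\max(k-i,0)$. So a history that is not leading ends with $\phi_l<\bar\phi_l$, as required. ∎

### 3.4. A family with three rows

The integer parameters enter through the following elements, defined for $n\ge1$:
$$A_n=(n+2,0,0)+q\,(1,0,n+1)+q\,(n+1,1,0),\qquad B_n=(n+1,0,1)+q\,(n+1,1,0).$$

**3.4.1. Lemma.** *Modulo words whose largest entry is at most $n$, the element $A_n+(n-1)B_n$ is constructible. So is $B_n$, if $n\ge2$.*

*Proof.* The sum of a word minus its largest entry never decreases under contacts and rotations. So we may discard a word as soon as this difference reaches $2$.

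Put $T=\pi\theta_2\theta_1$. Modulo discarded words,
$$T(r,0,0)=(r+1,0,0)+q(1,0,r)\quad\text{for }r\ge1,\qquad T(1,0,1)=(2,1,0).$$
For $r\ge2$ we also have
$$T(1,0,r)=q^{-1}(r+1,0,1)+(r+1,1,0),$$
$$T(r,0,1)=(r+1,0,1),\qquad T(r,1,0)=(r+1,1,0).$$
Hence $T^2(1,0,0)=A_1$, $TA_n=A_{n+1}+B_{n+1}$ and $TB_n=B_{n+1}$. This proves the first claim.

If $n\ge2$, then Proposition 3.3.1 with $X=(n-2)$ and $X'=(1,0)$ constructs $(n+1,1,0)$. Applying $\theta_2$ gives $B_n$. ∎

## 4. Decomposition numbers from networks

### 4.1. Networks

Fix $m\ge2$ and $k_1,\dots,k_m\ge1$, and put $K=k_1+\dots+k_m$. The corresponding **network** is a directed graph with a source $\mathsf o$ and a sink $\infty$, joined by $m$ internally disjoint paths. Path $r$ passes through $k_r$ **labelled** vertices. Path $1$ then passes through one further vertex $\omega$. The network has $L=K+m+1$ arrows.

Let $\mathbf n=(n_c)$ assign a positive integer to each labelled vertex. Put $\gamma(n)=1+1/n$, and let $W_r$ be the product of the $\gamma(n_c)$ along path $r$. Define
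$$\Phi(\mathbf n)=\begin{cases}W_2+\dots+W_m+W_1&\text{in type }A,\\W_2+\dots+W_m-W_1&\text{in type }C,\end{cases}$$
and
$$\Pi(q)=(1+q^2)^{K+2}(1+q^2+\dots+q^{2m-2}).$$
This chapter proves the following result.

**4.1.1. Theorem.** *Let $N=3K+m+4$. There is an affine linear function $w(\mathbf n)$ and, for each type and each sufficiently large $e$, a linear family $(\lambda(\mathbf n),\mu(\mathbf n))$ with $N$ rows, such that if $p=0$ or $p>8w(\mathbf n)+8$ then*
$$d_{\lambda(\mathbf n)\mu(\mathbf n)}(q)=\begin{cases}\Pi(q)&\text{if }\Phi(\mathbf n)=0\text{ in }\mathbb K,\\\Pi(q)-1&\text{otherwise.}\end{cases}$$
*In type $A$ these partitions have $e$-weight at most $w(\mathbf n)$.*

### 4.2. The initial projective module

List the vertices in the order $\mathsf o$, path $1$, …, path $m$, $\infty$. Attach the word $(1,0)$ to $\mathsf o$ and to $\omega$. Attach $(n_c+1,1,0)$ to each labelled vertex $c$, and $m$ separate words $(0)$ to $\infty$.

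Leave the last word unchanged. Working backwards, raise the entries of each earlier word by $2$ plus the sum of all later, already raised, entries. Concatenating gives a strictly decreasing word $\mathbf h\in\mathbb N^N$, which is affine linear in $\mathbf n$. Let $w=w(\mathbf n)$ be its sum. We assume from now on that $p=0$ or $p>8w+8$.

Call a partition **relevant** if its decreasing sequence of heights dominates $\mathbf h$. Write $\equiv$ for equality modulo partitions that are not relevant.

Put $X_{\mathsf o}=X_\omega=(0,1)+q(1,0)=\theta_1\pi(0,0)$, and put $X_c=A_{n_c}$ for each labelled vertex. Let $X$ be the concatenation of these elements and the $m$ words $(0)$, raised by the same amounts as in $\mathbf h$. It has a unique word of degree zero, which we call its **leading word**.

**4.2.1. Proposition.** *If $z$ is the leading word of $X$, then $[Y^z]\equiv X$.*

*Proof.* Let $J$ be a set of labelled vertices with $n_c\ge2$. Define $X_J$ like $X$, but with $B_{n_c}$ in place of $A_{n_c}$ for $c\in J$, and let $z_J$ be its leading word. By Lemma 3.4.1, Proposition 3.3.1 and Lemma 3.2.1, there is a balanced module $P_J$ with
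$$[P_J]\equiv\sum_{J'\supseteq J}a_{JJ'}X_{J'},\qquad\text{where }a_{JJ'}=\prod_{c\in J'\setminus J}(n_c-1).$$

The coefficient of $z_{J'}$ is the integer $a_{JJ'}$, so it equals $m_{z_{J'}}(P_J)$ by Lemma 2.3.2. Every other relevant word $\nu$ has coefficient in $q\mathbb N[q]$, so $m_\nu(P_J)=0$ by Lemma 2.3.1. If $\nu$ is not relevant then $[Y^\nu]\equiv0$, by Lemma 3.1.2 applied on consecutive runners.

Hence $[P_J]\equiv\sum_{J'}a_{JJ'}[Y^{z_{J'}}]$. Downward induction on $J$ gives $[Y^{z_J}]\equiv X_J$. ∎

In every word of $X$, each bead **belongs** to a vertex, and beads of earlier vertices are strictly higher than beads of later vertices.

Put $s=e-N-2$. Realise $Y^z$ on consecutive runners starting at $e-D$, where $D$ is specified below. Merge the $m$ beads of the sink onto one runner, which has degree zero on $X$. Then split off $m-1$ of them. Shift these $m-1$ beads to runner $s$ in type $A$, and to the mirror runner $\bar s$ in type $C$.

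Call the resulting balanced module $P$. The relevant terms of $[P]$ are indexed by a word of each $X_c$, together with a choice of the sink bead that is left behind. The $m$ choices for this bead have degrees $0,1,\dots,m-1$, from the lowest bead to the highest.

### 4.3. Two residue sequences

Apart from the runner just parked, each occupied runner of a term of $[P]$ holds one bead. We follow these runners as **strands**. The first strand of a vertex is its **in-strand** and its last strand is its **out-strand**. The sink has one strand, which is its in-strand.

A contact between neighbouring strands is performed by two letters $(i,i+1)$, as in Lemma 3.2.1. We use contacts in two ways.

- At a **crossing** the two strands change places. A history **respects** the crossing if the beads also change places.
- At a **touch** the strands keep their places. In a given history the touch is **idle** if the beads also keep their places, and is an **exchange** otherwise.

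Let $\mathbf j$ be the residue sequence that performs the following steps. Shifts of single beads are inserted to bring strands together and to make room.

1. For each arrow $c\to c'$ between inner vertices, the out-strand of $c$ touches the in-strand of $c'$.
2. For $r=m,\dots,1$, the last strand of path $r$ crosses all strands of the paths $r+1,\dots,m$. If $r>1$, it then touches the strand of $\infty$.
3. For $r=1,\dots,m$, the out-strand of $\mathsf o$ touches the first strand of path $r$. Then the strands of path $r$ other than its last, taken from right to left, cross all strands of the paths $r+1,\dots,m$.
4. The strands are now in the order $\mathsf o$, path $m$, …, path $1$, $\infty$. For each vertex other than $\omega$ and $\infty$, merge its strands onto one runner, working from right to left.
5. This step performs the arrow $\omega\to\infty$, and depends on the type.
   - In type $A$, the out-strand of $\omega$ touches the strand of $\infty$. Then merge the strands of $\omega$, and merge the strand of $\infty$ onto runner $s$.
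   - In type $C$, move the strand of $\infty$ to runner $\bar s-1$, and shift the strands of $\omega$ to runners $s-2$ and $s-1$. Then apply the letters $s,\ s+1,\ s-1,\ s$. We regard the first two of these as the touch for $\omega\to\infty$.

In type $C$, the journey to runner $\bar s-1$ is forced and has degree zero. Indeed, if a parked bead used the letter $s$ of this journey, then no bead could use the next letter $s+1$. The contributions of these two letters to (3.1.1) cancel.

Let $\mathbf j'$ be obtained from $\mathbf j$ by reversing the two letters of each of the $L$ touches. Apart from the last touch in type $C$, this replaces a touch by two shifts.

The number of steps depends only on the network. So we can choose $D$, independently of $e$ and $\mathbf n$, such that steps 1–4 take place to the left of runner $s-4$, and all occupied runners lie in $[e-D,e+D]$. We take $e$ large in terms of $N$ and $D$. No step changes the height of a bead.

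A **history** now means a monomial term of $[P]$ together with a move for each letter. Its degree is the total exponent of $q$.

Let $\lambda$ be the partition with heights $\mathbf h$ in which the beads of each vertex lie on that vertex's final runner. In type $C$, the final runners of $\omega$ and $\infty$ are $s$ and $\bar s$.

Let $\mu$ be the end of the history that starts at the relevant term of degree zero, respects all crossings, and exchanges at all touches. In type $C$, the last touch is an exchange when the bead on the out-strand of $\omega$ uses both of its letters, and the other bead of $\omega$ uses the two letters that follow.

Then $(\lambda,\mu)$ is a linear family with $N$ rows. In type $A$ its $e$-weight is at most $w$.

### 4.4. Histories

This section finds all histories that can affect the coefficient of $\lambda$.

**4.4.1. Lemma.** *Suppose that a history for $\mathbf j$ or $\mathbf j'$ ends at $\nu$, where $\nu=\lambda$ or $d_{\lambda\nu}\ne0$. Then it starts at a relevant term and respects every crossing.*

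*Proof.* The first claim follows from Lemma 3.1.2. For the second, fix $1\le r<m$. Call a bead *high* if it belongs to $\mathsf o$ or to one of the paths $1,\dots,r$, and *low* otherwise. Consider the gap between the final runners of paths $r+1$ and $r$. The partition $\lambda$ has two high beads to the left of this gap. Suppose that $\nu$ has $t$.

To the left of the gap, $\lambda$ and $\nu$ have the same number of beads on each runner. Move each of these runners $2ND+1$ places to the left, starting with the leftmost, to obtain $\lambda^-$ and $\nu^-$. Lemma 2.2.2 applies at each step, so $\lambda^-\trianglelefteq\nu^-$.

The high beads are the largest beads, and their heights have the same sum in both partitions. Comparing their positions gives
$$0\le2ND-(2ND+1)(t-2).$$
Therefore $t\le2$.

Let $B$ be the set of strands of the paths $r+1,\dots,m$. The strands of the paths $1,\dots,r$ pass through $B$ one at a time. Before the first passage, all beads to the left of $B$ are high and all other beads are low. Until the last passage is complete, every other contact lies entirely to the left or entirely to the right of $B$. Afterwards, no bead crosses the gap.

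So each passing strand enters $B$ with a high bead. Since $t\le2$, it must also leave with a high bead. If the first passing strand failed to respect a crossing, it would pick up a low bead, meet only low beads, and leave with a low bead. So it respects all of these crossings, and $B$ still carries only low beads. The same argument now applies to each later strand. Varying $r$ covers every crossing. ∎

**4.4.2. Proposition.**

a) *The histories ending at $\lambda$, for either $\mathbf j$ or $\mathbf j'$, are indexed by $\mathcal H=\prod_c\mathcal H_c$. Here*
$$\mathcal H_{\mathsf o}=\mathcal H_\omega=\{(0,1),(1,0)\},\qquad \mathcal H_c=\{(1,0,n_c+1),(n_c+1,1,0)\}\ \text{ for labelled }c,$$
*and $\mathcal H_\infty$ is the set of $m$ beads of the sink. The coefficient of $\lambda$ is $\Pi(q)$ in $[F_{\mathbf j}P]$, and $q^{-L}\Pi(q)$ in $[F_{\mathbf j'}P]$.*

b) *Among the histories for $\mathbf j$ that start at a relevant term and respect all crossings, exactly two have degree at most zero. Both have degree zero. One ends at $\lambda$ and the other at $\mu$.*

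*Proof.* Consider a history as in (b). We first treat type $A$.

In step 2, an exchange puts on the last strand of path $r$ a bead of the sink or of a later path. In step 3, an exchange puts on its first strand a bead of the source or of an earlier path. It follows that the left bead is the higher one at every contact. So crossings and exchanges have degree $0$, and idle touches have degree $1$.

It also follows that, after an exchange, the in-strand of a vertex carries a bead higher than that vertex's own beads, and the out-strand carries a lower one. The degree of merging the strands of a vertex is minus the number of increasing pairs of heights on them. Only beads that stayed with their vertex can form such a pair.

Adding the initial degree to the merging degree, each vertex contributes as follows.

- **A labelled vertex with both arrows idle.** The word $(n+2,0,0)$ gives zero on merging. The words $(1,0,n+1)$ and $(n+1,1,0)$ contribute $-1$ and $+1$.
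- **The vertex $\mathsf o$ or $\omega$, with all of its arrows idle.** Its two words contribute $-1$ and $+1$.
- **The sink, with all of its arrows idle.** Its $m$ choices contribute $1-m,3-m,\dots,m-1$.
- **Any vertex with an exchange.** The contribution is nonnegative. If all of its arrows are exchanges, the contribution is its initial degree.

Let $\rho_r$ be the number of maximal runs of idle arrows on path $r$. Let $\epsilon_{\mathsf o}$ be $1$ if all arrows at $\mathsf o$ are idle and $0$ otherwise, and define $\epsilon_\infty$ similarly. Then the degree of the history is at least
$$\rho_1+\dots+\rho_m-\epsilon_{\mathsf o}-(m-1)\epsilon_\infty.$$

Suppose that some, but not all, arrows are idle. If both $\epsilon$'s vanish, then $\sum\rho_r\ge1$. If exactly one vanishes, then $\sum\rho_r\ge m$. If neither vanishes, then some path has two runs, so $\sum\rho_r\ge m+1$. In each case the degree is positive.

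If no arrow is idle, the only history of degree at most zero is the one defining $\mu$. A history ends at $\lambda$ exactly when every arrow is idle, and these histories contribute
$$q^L(q^{-1}+q)^{K+2}(q^{1-m}+\dots+q^{m-1})=\Pi(q).$$
For $\mathbf j'$ the factor $q^L$ is absent. Together with Lemma 4.4.1, this proves the proposition in type $A$.

In type $C$ only the last four letters behave differently. Just before them, let $a$, $b$ and $t$ be the beads on runners $s-2$, $s-1$ and $\bar s-1$. Let $T$ be the set of beads on runner $\bar s$. Both $a$ and $b$ are higher than all beads of $T\cup\{t\}$.

Put $\tau=\#\{v\in T:v>t\}$. Let $\iota=1$ if $b>a$, and $\iota=0$ otherwise. The table lists all possibilities, with degrees from (3.1.1). In it, $u$ is a bead taken from runner $\bar s$ and $\ast$ is any bead.

| Beads moved by $s,\,s+1,\,s-1,\,s$ | Degree |
|---|---|
| $b,b,a,a$ | $0$ |
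| $b,t,a,a$ | $1-\tau-\iota$ |
| $b,b,a,u$ | $\ge1$ |
| $b,t,a,u$ | $\ge1-\tau$ |
| $u,t,a,\ast$ | $\ge\sigma-\iota$ |
| $u,t,u,\ast$ | $\ge\sigma$ |

Here
$$\sigma=1+\#\{v\in T:v>u\}-\#\{v\in T\setminus\{u\}:v>t\}.$$
Separating the cases $u>t$ and $u<t$ shows that $\sigma\ge1-\tau$, with strict inequality if $\tau>0$.

The first two rows have the same degrees as step 5 in type $A$, for an exchange and an idle touch respectively. So the preceding analysis applies to them. In particular, a history using the second row has nonnegative degree, and has degree zero only if $\iota=1$ and $\tau=m-1$.

Each of the last four rows has degree at least that of the second row. The inequality is strict when $\iota=1$ and $\tau>0$. So histories using these rows have positive degree. They do not end at $\lambda$, because they move a bead beyond runner $\bar s$.

Finally, for $\mathbf j'$ the only moves leading to $\lambda$ are $t,b,a,a$, and their degree is $-\tau-\iota$. ∎

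### 4.5. The form in degree zero

This section uses the content system to decide whether the history of degree zero that ends at $\lambda$ gives a summand.

**4.5.1. Proposition.** *The multiplicity $m_\lambda(F_{\mathbf j}P)$ is $1$ if $\Phi(\mathbf n)\ne0$ in $\mathbb K$, and is $0$ otherwise.*

*Proof.* Put $M=M_{\mathbf j}(\lambda)$ and $M'=M_{\mathbf j'}(\lambda)$. By Proposition 4.4.2(a), $M$ has no elements of negative degree, and its degree zero part is a line. So the multiplicity is $1$ if the form is nonzero on this line, and is $0$ otherwise. Choose a nonzero vector $v\in M'$ of degree $-L$.

*Step 1: eigenvalues.* Call the generators $y_r$ attached to the $2L$ letters of the touches the *dots*. By Theorem 2.2.1(c), $M'$ has a filtration with quotients of rank one indexed by $\mathcal H$. On each quotient a dot acts by the content of the corresponding node.

Set $x=1$. For a bead of height $h$, this content is $h$ in type $A$. In type $C$ it is $4h+2$ by (2.1.1), with one exception: the bead of the sink in the last touch moves between mirror runners, and its content is $-4h-4$.

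Regard heights as $\mathbb K$-valued functions on $\mathcal H$. Let $z_{\mathsf o}$ be the height on the out-strand of $\mathsf o$. For $c\ne\mathsf o$, let $z_c$ be minus the height on the in-strand of $c$. Each $z_c$ is injective on $\mathcal H_c$, by our assumption on $p$.

For a labelled vertex, compare the words $(1,0,n_c+1)$ and $(n_c+1,1,0)$. This shows that the height on its out-strand is $\gamma_cz_c$ plus a constant, where $\gamma_c=\gamma(n_c)$. The same holds for $\omega$ with $\gamma_\omega=1$.

Hence the dots have distinct joint eigenvalues on $M'|_{x=1}$. They generate the algebra $\mathcal O$ of all functions on $\mathcal H$. Filter $\mathcal O$ by degree in the $z_c$. Then
$$\operatorname{gr}\mathcal O=\mathbb K[z_c]\big/\bigl(z_\infty^m,\ z_c^2\text{ for }c\ne\infty\bigr).$$
Its top degree is $L$, and its top component is one dimensional.

*Step 2: a linear functional.* Define $\Omega(g)=\langle v,gv\rangle|_{x=1}$ for $g\in\mathcal O$. The joint eigenspaces are mutually orthogonal lines, and the form is nondegenerate by Lemma 2.3.2. Since $v$ is nonzero at $x=1$, it follows that $\Omega\neq0$.

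If $g$ is a product of fewer than $L$ dots, then $\langle v,gv\rangle\in\mathbb K[x]$ has negative degree, so it vanishes. Therefore $\Omega(g)\ne0$ if and only if $g$ has nonzero image in the top component of $\operatorname{gr}\mathcal O$.

*Step 3: the vector of degree zero.* Let $\Psi$ be the product of the $L$ commuting generators $\psi_r$ that turn $\mathbf j'$ into $\mathbf j$. By (2.1.2), $\Psi$ has degree $L$, and $\Psi^2$ is, up to sign, the product over all touches of the difference of the two dots.

The eigenvalues of these differences are $h-h'$, $4(h-h')$ or $4h+4h'+6$, where $h\ne h'$ are entries of $\mathbf h$. None of them vanishes in $\mathbb K$. So $\Psi v\neq0$, and this vector spans the degree zero part of $M$. Its norm is $\langle\Psi v,\Psi v\rangle=\Omega(\Psi^2)$.

*Step 4: the top coefficient.* Let $c_1,\dots,c_k$ be the inner vertices of path $r$. Up to a nonzero scalar, the image in $\operatorname{gr}\mathcal O$ of the factors of $\Psi^2$ along this path is
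$$(z_{\mathsf o}+z_{c_1})(\gamma_{c_1}z_{c_1}+z_{c_2})\cdots(\gamma_{c_k}z_{c_k}+\delta_rz_\infty).$$
Here $\delta_1=-1$ in type $C$, by the exception in Step 1, and $\delta_r=1$ in every other case.

The coefficient of $z_{c_1}\cdots z_{c_k}$ in this product is $W_rz_{\mathsf o}+\delta_rz_\infty$. The coefficient of $z_{\mathsf o}z_\infty^{m-1}$ in $\prod_r(W_rz_{\mathsf o}+\delta_rz_\infty)$ is
$$W_1+\delta_1(W_2+\dots+W_m)=\pm\Phi(\mathbf n).$$
The result now follows from Step 2. ∎

*Proof of Theorem 4.1.1.* By Proposition 4.4.2(a),
$$\Pi(q)=\sum_\nu m_\nu(F_{\mathbf j}P)\,d_{\lambda\nu}(q).$$
Suppose that the summand for $\nu$ is nonzero. By Lemma 2.3.1, some history of degree at most zero ends at $\nu$. Lemma 4.4.1 and Proposition 4.4.2(b) show that $\nu\in\{\lambda,\mu\}$, and that the coefficient of $\nu$ in $[F_{\mathbf j}P]$ lies in $1+q\mathbb N[q]$. As $m_\nu(F_{\mathbf j}P)$ is bar invariant, it equals $1$.

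Since $\Pi(q)$ is not constant, the summand for $\mu$ does occur. Hence $d_{\lambda\mu}(q)=\Pi(q)-m_\lambda(F_{\mathbf j}P)$. Now apply Proposition 4.5.1. ∎

## 5. Diophantine equations

This chapter shows that every polynomial arises from a network, and then proves the theorems from the introduction.

### 5.1. Polynomials as networks

**5.1.1. Lemma.** *Let $f\in\mathbb Z[t_1,\dots,t_k]$. There are positive integers $M$ and $\delta$, and a network whose labels all have the form $1$, $t_j$ or $t_j+1$, such that*
$$W_2+\dots+W_m-W_1=\frac{2Mf(t)}{(t_1\cdots t_k)^\delta}.$$

*Proof.* Let $\delta\ge1$ bound the degree of $f$ in each variable. The products
$$b_\alpha=\prod_jt_j^{\delta-\alpha_j}(t_j+2)^{\alpha_j},\qquad\alpha\in\{0,\dots,\delta\}^k,$$
form a basis of the rational polynomials with this degree bound. Choose $M$ so that $Mf$ has integer coordinates in this basis.

By the binomial theorem, $\prod_j(2t_j+2)^\delta$ has positive integer coordinates. So, for large $l$, there are positive integers $c_\alpha$ with
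$$Mf+2^l\prod_j(t_j+1)^\delta=\sum_\alpha c_\alpha b_\alpha.$$

Multiply this identity by $2/(t_1\cdots t_k)^\delta$. Since $\gamma(1)=2$ and $\gamma(t)\gamma(t+1)=(t+2)/t$, we may take
$$W_1=\gamma(1)^{l+1}\prod_j\gamma(t_j)^\delta.$$
For each $\alpha$, take $c_\alpha$ further paths with $W_r=\gamma(1)\prod_j\bigl(\gamma(t_j)\gamma(t_j+1)\bigr)^{\alpha_j}$. ∎

### 5.2. Type $C$ in characteristic zero

*Proof of Theorem A.* Apply Theorem 4.1.1 to the network of Lemma 5.1.1, with $t=a$, and set $q=1$. This gives the result with $d=2^{K+2}m$. ∎

*Proof of Theorem B.* For (a), take $m=2$. Give path $1$ the label $a$, and path $2$ the labels $a+1$ and $b$. Then $N=15$ and $\Pi(1)=64$. The equation $\gamma(a)=\gamma(a+1)\gamma(b)$ is equivalent to $b=a^2+2a$.

For (b), the Davis–Putnam–Robinson–Matiyasev theorem [Ma] gives a polynomial $f$ for which the set of $a_1>0$ such that $f(a_1,\dots,a_k)=0$ has a positive solution is undecidable. Apply Theorem A to $f$. Each value of $a_1$ then gives a linear family in the remaining variables, with the same $e$, $N$ and $d$. ∎

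### 5.3. Symmetric groups

*Proof of Theorem C.* Work in type $A$ with $e=p$, so that $\mathscr R_n\cong\mathbb K\mathfrak S_n$ by [BK1].

A standard consequence of Weil's bound for Kloosterman sums is that, for large $p$, every square of side $p^{4/5}$ contains a solution of $XY\equiv u\pmod p$, for each $u\not\equiv0$; see [Sh]. Translating the square by $1/2$ modulo $p$ and taking $u=-1/4$, we obtain integers $1\le b,b'\le p^{4/5}$ with
$$(2b+1)(2b'+1)\equiv-1\pmod p.$$
Equivalently, $\gamma(b)\gamma(b')=-1$ in $\mathbb K$.

Add two vertices labelled $b$ and $b'$ to path $1$ of the network of Lemma 5.1.1. The shape of the new network is independent of $p$. If no $a_j$ is divisible by $p$, then
$$\Phi=\frac{2Mf(a)}{(a_1\cdots a_k)^\delta}\quad\text{in }\mathbb K.$$

Moreover, $w\le C(a_1+\dots+a_k+p^{4/5})$, where $C$ depends only on $f$. So there is a constant $0<c<1$ such that $p>8w+8$ whenever $p$ is large and every $a_j\le cp$. The block then has weight less than $p$, so its defect groups are abelian. Theorem 4.1.1 completes the proof. ∎

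**5.3.1. Example.** Let $g(a,b)=a^3-ab^2-b^3$ and $f(a,b)=g(a,b)\,g(-a,b)$. By Thue's lemma, every element of $\mathbb F_p^\times$ has the form $\pm a/b$ with $1\le a,b<\sqrt p$. So, for large $p$, the decomposition number in Theorem C attains its larger value in the stated range exactly when $t^3-t-1$ has a root modulo $p$. This cubic has Galois group $\mathfrak S_3$, so the set of such primes is not described by congruences.
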